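\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title[H\"older domination and the sector condition]{H\"older domination and the sector condition on semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison inequality for Markov processes associated with semi-Dirichlet forms. Suppose that two forms are comparable and that the jumps of the first are bounded by a multiple of those of the second. Then the $p$-th power of a normalized Feynman-Kac expectation of the first process is at most the corresponding expectation of the second, where $p$ depends only on the constants of comparison. No geometry is assumed, and the two laws may be mutually singular. This leads to a probabilistic characterization of the sector condition. It holds if and only if the process is dominated in this sense by a symmetric semigroup, and, for a diffusion, if and only if the process is dominated by its own time reversal. We also show that normalized heat kernels on arbitrary graphs and manifolds are stable up to a power under bi-Lipschitz changes, and that two-sided sub-Gaussian estimates pass to non-symmetric diffusions with no assumption on the antisymmetric part beyond the sector condition.
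\end{abstract}

\maketitle

\section{Introduction}

Two terms in the title call for an explanation. The \emph{sector condition} asks that the antisymmetric part of the energy form of a Markov process be controlled by its symmetric part. The theories of non-symmetric Dirichlet forms \cite{MR} and semi-Dirichlet forms \cite{Fi,Os} rest on it. It has well-known probabilistic consequences: semipolar sets are exceptional \cite{Si}, the process is special standard \cite{Fi}, and capacities are comparable with those of the symmetrized process \cite{GL}. It is nevertheless a statement about the generator, and we know of no earlier description of it in terms of the finite-dimensional distributions.

The other term is \emph{domination}. A semigroup $T$ is dominated by $T'$ if $T_t\le T'_t$. For processes this corresponds to killing by a multiplicative functional, and for forms to subordination; see \cite{Yi,Ou,LY2} and, for semi-Dirichlet forms, Li and Ying \cite[\S5]{LY}. This relation is rigid, since it permits no change of the diffusion coefficient or of the drift. In \emph{H\"older domination} one side is raised to a power $p$. When the reference measure $m$ is a probability, it contains the inequality
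\begin{equation}\label{SETS}
 P^m(X_{t_0}\in A_0,\dots,X_{t_n}\in A_n)^p\le P'^m(X'_{t_0}\in A_0,\dots,X'_{t_n}\in A_n),
\end{equation}
with one exponent for all $n$, all times and all sets.

Our aim is to show that comparability of forms implies H\"older domination, and that the sector condition is equivalent to H\"older domination by a symmetric semigroup.

Let $(E,\BB)$ be a Lusin space with a $\sigma$-finite measure $m$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2=L^2(E,m)$. By a \emph{semigroup} we always mean a strongly continuous semigroup $T=(T_t)$ of positivity preserving contractions on $L^2$. The main example is the transition semigroup of a right process as in \cite{LY}, and $m$ need not be excessive. Let $L$ be the generator and $\hat T$ the adjoint semigroup, and put
\[
 \EE(u,v):=(u,-Lv),\qquad \EE[u]:=\EE(u,u).
\]

\begin{hypothesis}[Sector condition]\label{SC}
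There is $K\ge1$ such that
\[
 |\EE(u,v)|\le K\,\EE[u]^{1/2}\EE[v]^{1/2},\qquad u,v\in D(L).
\]
\end{hypothesis}

The weaker condition used in \cite{Fi,LY} is Hypothesis \ref{SC} for $(e^{-t}T_t)$, so our results apply there to the $1$-subprocess. Under Hypothesis \ref{SC}, $\EE$ extends to a coercive closed form $(\EE,\FF)$, and
\[
 \JJ(u):=-\EE(u^+,u^-)\ge0,\qquad u\in\FF
\]
(see the appendix). This quantity records the jumps. For a chain with jumping measure $\nu$ it equals $\sum u^+(x)u^-(y)\nu(x,y)$. We call $\EE$ \emph{local} if $\JJ\equiv0$, which is the case for diffusions; see \cite[Chapter V]{MR}, \cite{Os} and \cite{Sc}.

\begin{definition}\label{DEF}
Let $p\ge1$. For $s_1,\dots,s_n\ge0$ and $F_0,\dots,F_n\in b\BB_+$ put
\[
 W:=F_0T_{s_1}F_1\cdots T_{s_n}F_n,\qquad W':=F_0^pT'_{s_1}F_1^p\cdots T'_{s_n}F_n^p .
\]
We say that $T$ is \emph{H\"older dominated} by $T'$ with exponent $p$, and write $T\preceq_pT'$, if for all such choices and all $\phi,\chi\in L^2_+$,
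\begin{equation}\label{HD}
 (\phi,W\chi)\le(\phi,W'\chi)^{1/p}\,(\|\phi\|\,\|\chi\|)^{1-1/p}.
\end{equation}
\end{definition}

For processes put $t_i=s_1+\dots+s_i$ and $F(X)=\prod_iF_i(X_{t_i})$. Then \eqref{HD} says that for unit vectors $\phi,\chi$,
\[
 E^m\big[\phi(X_0)F(X)\chi(X_{t_n})\big]^p\le E'^m\big[\phi(X'_0)F(X')^p\chi(X'_{t_n})\big].
\]
The relation $\preceq_1$ is ordinary domination. H\"older domination is preserved under taking adjoints, and $T\preceq_pT'\preceq_qT''$ implies $T\preceq_{pq}T''$. Our sufficient condition for it is the following.

\begin{hypothesis}[Comparability]\label{CMP}
The forms $\EE,\EE'$ of two semigroups $T,T'$ satisfy the sector condition with a constant $\Lambda\geq1$, have the same domain $\FF$, and
\[
 \Lambda^{-1}\EE[u]\le\EE'[u]\le\Lambda\EE[u],\qquad \JJ(u)\le\Lambda\JJ'(u),\qquad u\in\FF.
\]
\end{hypothesis}

The last inequality is automatic if $\EE$ is local. It also holds if $\EE'$ is the symmetric part of $\EE$ and $\Lambda\ge2$.

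The comparison theorems known to us either use some geometry or concern particular quantities. Two-sided heat kernel estimates are stable among symmetric forms on doubling spaces \cite{BBK}. For non-symmetric forms they were obtained in \cite{LS,Li} under further inequalities for the antisymmetric part, and on $\mathbf R^d$ in \cite{QX}. Return probabilities are stable on groups \cite{PS}, and the short time logarithmic asymptotics of symmetric diffusions are known in full generality \cite{HR}. On the other hand the Liouville property \cite{Ly} and the mixing time \cite{DP} are not stable under bounded changes of the form. Inequality \eqref{HD} holds on every space and at every time, at the cost of an exponent.

Several ingredients are borrowed. The expression $\EE(\psi e^{-\theta},\psi e^\theta)$, which we use throughout, appears in the variational formula of Donsker and Varadhan \cite{DV} and in the method of exponential weights of Davies \cite{Da}. The comparison was suggested by the dynamic formulation of Schr\"odinger's bridge problem, whose cost is a kinetic energy plus a Fisher information \cite{CGP}. Inequalities with a power are familiar from Wang's Harnack inequality \cite{Wa}, which concerns a single semigroup under a curvature bound.

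Here is the plan. In \S\ref{BF} we treat bounded forms. Proposition \ref{CRIT} reduces H\"older domination to an inequality between forms, and Lemma \ref{KEY} proves this inequality by viewing both sides as L\'evy exponents on the line. In \S\ref{CFK} we prove the main comparison result, Theorem \ref{MAIN}. In \S\ref{STR} we characterize the sector condition, see Theorem \ref{CHAR}. Heat kernels are the subject of \S\ref{HK}, see Theorems \ref{QI} and \ref{HKE}. The appendix contains the approximation by bounded forms.

\section{Bounded forms}\label{BF}

We call a form $\EE$ on $L^2$ \emph{elementary} if it is non-negative and
\[
 \EE(u,v)=\beta(u,v)-(u,Bv)
\]
with $\beta\ge0$ and a bounded positivity preserving operator $B$. Its semigroup is $e^{-\beta t}e^{tB}$. Since $E$ is Lusin, there is a positive measure $\pi$ on $E\times E$ with
\begin{equation}\label{KER}
 (u,Bv)=\int u(x)v(y)\,\pi(dxdy).
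\end{equation}

\subsection{A criterion for domination}

Consider the following condition on two elementary forms:
\begin{equation}\label{HAM}
 \EE'(\psi e^{-p\theta},\psi e^{p\theta})\le p\,\EE(\psi e^{-\theta},\psi e^{\theta}),\qquad \psi\in L^2_+,\ \theta\in b\BB .
\end{equation}
For $p=1$ it amounts to $\EE'(u,v)\le\EE(u,v)$ for $u,v\ge0$, which is the inequality in the definition of subordination. For two positivity preserving contractions $P,P'$ we write $P\preceq_pP'$ if \eqref{HD} holds with $W=F_0PF_1$ and $W'=F_0^pP'F_1^p$.

\begin{lemma}\label{NEC}
If $P\preceq_pP'$, then the forms of $I-P$ and $I-P'$ satisfy \eqref{HAM}.
\end{lemma}
\begin{proof}
We may assume $\|\psi\|=1$. Take $\phi=\chi=\psi$, $F_0=e^{-\theta}$ and $F_1=e^\theta$. Since $x^{1/p}\le1+(x-1)/p$,
\[
 (\psi e^{-\theta},P(\psi e^\theta))\le1+\tfrac1p\big[(\psi e^{-p\theta},P'(\psi e^{p\theta}))-1\big],
\]
which is \eqref{HAM}.
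\end{proof}

\begin{proposition}\label{CRIT}
Let $\EE,\EE'$ be elementary forms with semigroups $T,T'$. Then $T\preceq_pT'$ if and only if \eqref{HAM} holds.
\end{proposition}
\begin{proof}
For the necessity apply Lemma \ref{NEC} to $T_t$ and $T'_t$, divide by $t$ and let $t\downarrow0$.

Now assume \eqref{HAM}. Put $B_0=B+B'+B'^*$, and take $\gamma>\|B_0\|$ and a strictly positive $h_0\in L^2$ with $h_0\ge\phi+\chi$. Then $h:=\sum_{k\ge0}(B_0/\gamma)^kh_0$ satisfies $B_0h\le\gamma h$. As \eqref{HD} is stable under limits, we may replace $\phi,\chi,F_i$ by $\phi+\varepsilon h$, $\chi+\varepsilon h$, $F_i+\varepsilon$. The operators $B,B',B'^*$ are bounded on the Banach space $hL^\infty$, and $e^{tB}\ge I$, $e^{tB'}\ge I$. Hence the functions $u,w,\hat w$ below lie between two positive multiples of $h$ and are piecewise $C^1$ in $hL^\infty$. This justifies the differentiation that follows.

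Let $t_i=s_1+\dots+s_i$, with $t_0=0$; we may assume all $s_i>0$. Define $u_s$ and $w_s$ backwards in time from the terminal value $\chi$, and $\hat w_s$ forwards in time from the initial value $\phi$, as follows. Between the times $t_i$,
\[
 \dot u=-Lu,\qquad \dot w=-L'w,\qquad \dot{\hat w}=L'^*\hat w ,
\]
and at $t_i$,
\[
 u_{t_i-}=F_iu_{t_i+},\qquad w_{t_i-}=F_i^pw_{t_i+},\qquad \hat w_{t_i+}=F_i^p\hat w_{t_i-}.
\]
Thus $(u,w,\hat w)$ equals $(W\chi,W'\chi,\phi)$ at $0-$ and $(\chi,\chi,W'^*\phi)$ at $t_n+$. We claim that
\[
 H(s):=\int u_s^2\,(\hat w_s/w_s)^{1/p}\,dm
\]
is non-decreasing. The integrand does not change at $t_i$. Between these times define $\theta$ and $\psi$ by $e^{2p\theta}=w/\hat w$ and $\psi=ue^{-\theta}$. Then
\[
 H'(s)=2\EE(\psi e^{-\theta},\psi e^\theta)-\frac1p\Big[\EE'(\hat w,\psi^2/\hat w)+\EE'(\psi^2/w,w)\Big].
\]
By the inequality of arithmetic and geometric means,
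\[
 \frac{\hat w(x)\psi(y)^2}{\hat w(y)}+\frac{\psi(x)^2w(y)}{w(x)}\ge2\psi(x)\psi(y)e^{p\theta(y)-p\theta(x)}.
\]
So \eqref{KER} for $B'$ shows that the bracket is at most $2\EE'(\psi e^{-p\theta},\psi e^{p\theta})$, and \eqref{HAM} gives $H'\ge0$.

Put $Z=(\phi,W'\chi)$. By the claim and H\"older's inequality,
\[
 H(0-)\le H(t_n+)=\int(\chi^2)^{1-1/p}(\chi W'^*\phi)^{1/p}dm\le\|\chi\|^{2-2/p}Z^{1/p}.
\]
By the Cauchy-Schwarz and H\"older inequalities,
\[
 (\phi,W\chi)^2\le H(0-)\int(\phi^2)^{1-1/p}(\phi W'\chi)^{1/p}dm\le H(0-)\,\|\phi\|^{2-2/p}Z^{1/p}.
\]
These two bounds give \eqref{HD}.
\end{proof}

\subsection{L\'evy exponents}

Let $\EE$ be elementary, and fix $\psi\in L^2_+$ and $\xi\in b\BB$. Put $\kappa=\EE[\psi]\ge0$. Let $\Pi$ be the image of the finite measure $\psi(x)\psi(y)\pi(dxdy)$ under $(x,y)\mapsto\xi(y)-\xi(x)$. Extending $\EE$ bilinearly to complex functions, we have
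\begin{equation}\label{LEV}
 \EE(\psi e^{-z\xi},\psi e^{z\xi})=\kappa-\int(e^{zs}-1)\,\Pi(ds),\qquad z\in\mathbf C.
\end{equation}
This is the exponent of a compound Poisson process killed at rate $\kappa$. If $\tau\in\mathbf R$ and $\psi e^{i\tau\xi}=u+iv$, the real and imaginary parts of \eqref{LEV} at $z=i\tau$ are
\begin{equation}\label{RI}
\begin{aligned}
 \EE[u]+\EE[v]&=\kappa+\int(1-\cos\tau s)\,\Pi(ds),\\
 \EE(u,v)-\EE(v,u)&=-\int\sin\tau s\,\Pi(ds).
\end{aligned}
\end{equation}
Thus the sector condition and the comparability of forms control \eqref{LEV} on the imaginary axis, whereas \eqref{HAM} concerns the real axis. The next lemma passes from one to the other.

\begin{lemma}\label{KEY}
Let $K\ge1$ and $0<c\le1$. Let $\EE$ and $\DD$ be elementary forms which satisfy the sector condition with constant $K$, and suppose that $\DD[u]\le K\EE[u]$ for all $u$. Put
\[
 b=K^2+2K,\qquad N=\lceil24b/c\rceil,\qquad p=4(b+2)2^N/c .
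\]
Then \eqref{HAM} holds with $\EE'=c\EE+\DD$.
\end{lemma}
\begin{proof}
Let $(\kappa,\Pi)$ and $(\kappa_\DD,\Pi_\DD)$ be the data of $\EE$ and $\DD$ for $\psi$ and $\xi=p\theta$. By \eqref{LEV} we must show that
\begin{equation}\label{GOAL}
 (p-c)\kappa-\kappa_\DD+\int\big[c(e^s-1)-p(e^{s/p}-1)\big]d\Pi+\int(e^s-1)\,d\Pi_\DD\ge0 .
\end{equation}
Integrating $\sin\tau s$ and $1-\cos\tau s$ against $a^{-2}e^{-\tau/a}d\tau$ on $(0,\infty)$, a measure of mass $1/a$, gives
\[
 \ell_a(s)=\frac{s}{1+a^2s^2},\qquad \omega_a(s)=\frac{as^2}{1+a^2s^2}.
\]
Let $\ell$, $\omega$ and $M$ be the averages of $\ell_a$, $\omega_a$ and $1/a$ over $a=2^{-1},\dots,2^{-N}$. Put
\[
 R=M\kappa+\int\omega\,d\Pi,\qquad R_\DD=M\kappa_\DD+\int\omega\,d\Pi_\DD .
\]
The sector condition gives $|\EE(u,v)-\EE(v,u)|\le K(\EE[u]+\EE[v])$, and likewise for $\DD$. So \eqref{RI} and the hypotheses yield
\begin{equation}\label{RR}
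 \Big|\int\ell\,d\Pi\Big|\le KR,\quad \Big|\int\ell\,d\Pi_\DD\Big|\le KR_\DD,\quad R_\DD\le KR,\quad \kappa_\DD\le K\kappa .
\end{equation}
Each of $|\ell|$, $\omega$ and $M$ is at most $2^N$. We also have $\omega_a(s)\le\min(as^2,1/a)$, and $0\le s-\ell_a(s)\le as^2$ for $s\ge0$. Summing geometric series, we get
\begin{equation}\label{SMALL}
 \omega(s)\le\frac4N\min(|s|,s^2),\qquad 0\le s-\ell(s)\le\frac{s^2}N\quad(s\ge0).
\end{equation}
The factor $1/N$ is the reason for averaging over many values of $a$. We now prove two inequalities for all real $s$:
\begin{gather}
 e^s-1\ge\ell(s)-\omega(s),\label{P1}\\
 G(s):=c(e^s-1)-p(e^{s/p}-1)+(1-c)\ell(s)\ge b\,\omega(s).\label{P2}
\end{gather}

Inequality \eqref{P1} is clear for $s\ge0$. For $s=-x<0$ it follows from
\[
 \ell_a(x)+\omega_a(x)=\frac{x+ax^2}{1+a^2x^2}\ge\min(x,1/a)\ge1-e^{-x}.
\]

For \eqref{P2} put $\eta(s)=e^s-1-s$, so that
\[
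 G(s)=c\,\eta(s)-p\,\eta(s/p)-(1-c)(s-\ell(s)).
\]
If $s\ge0$, then $p\eta(s/p)\le\eta(s)/p\le c\eta(s)/2$ and $\eta(s)\ge s^2/2$. Hence by \eqref{SMALL},
\[
 G(s)\ge(c/4-1/N)s^2\ge4bs^2/N\ge b\,\omega(s).
\]
If $-cp/3\le s\le0$, then $s-\ell(s)\le0$, and
\[
 \eta(s)\ge\tfrac13\min(|s|,s^2),\qquad p\,\eta(s/p)\le\frac{s^2}{2p}\le\tfrac c6\min(|s|,s^2).
\]
Hence $G(s)\ge\frac c6\min(|s|,s^2)\ge b\,\omega(s)$. Finally, if $s\le-cp/3$, then $1-e^{s/p}\ge1-e^{-c/3}\ge c/4$, and
\[
 G(s)\ge-1+cp/4-2^N\ge b\,2^N\ge b\,\omega(s).
\]

By \eqref{P2} and \eqref{RR}, the first integral in \eqref{GOAL} is at least $b\int\omega\,d\Pi-KR$. By \eqref{P1} and \eqref{RR}, the second is at least $-(K+1)KR$. So the left side of \eqref{GOAL} is at least
\[
 (p-1-K)\kappa+b\int\omega\,d\Pi-bR=(p-1-K-bM)\kappa\ge0 .\qedhere
\]
\end{proof}

\section{Comparison of Feynman-Kac functionals}\label{CFK}

We can now prove the main theorem. Its proof does not use the Markov property, so it applies also to the dual and to the symmetric part of a semi-Dirichlet form.

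\begin{theorem}\label{MAIN}
Under Hypothesis \ref{CMP} we have $T\preceq_pT'$, with an exponent $p$ depending only on $\Lambda$.
\end{theorem}
\begin{proof}
Put $c=1/(2\Lambda)$ and $\DD=\EE'-c\EE$ on $\FF$. Then
\[
 c\,\EE[u]\le\tfrac12\EE'[u]\le\DD[u]\le\Lambda\EE[u].
\]
It follows that $\DD$ is closed and satisfies the sector condition with constant $3\Lambda$. Moreover
\[
 -\DD(u^+,u^-)=\JJ'(u)-c\JJ(u)\ge0,
\]
so the semigroup of $\DD$ preserves positivity.

Let $\EE^\beta$ and $\DD^\beta$ be the approximating forms \eqref{YOS}. By Lemma \ref{APP}(1) they satisfy the assumptions of Lemma \ref{KEY} with $K=9\Lambda^3$. Hence \eqref{HAM} holds for $\EE^\beta$ and $c\EE^\beta+\DD^\beta$, with an exponent $p$ independent of $\beta$. By Proposition \ref{CRIT}, the semigroups of these two forms satisfy \eqref{HD}. By Lemma \ref{APP}(2) they converge strongly to $T$ and $T'$ as $\beta\to\infty$, and \eqref{HD} passes to the limit.
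\end{proof}

\begin{remark}
(1) Let $\EE,\EE'$ be semi-Dirichlet forms in the sense of \cite{LY}, with the same domain and with $\JJ\le C\JJ'$. By the closed graph theorem $\EE_1$ and $\EE'_1$ satisfy Hypothesis \ref{CMP}. So the $1$-subprocess of $X$ is H\"older dominated by that of $X'$.

(2) Suppose that the forms are quasi-regular and $\mu$ is a smooth measure. Killing by the additive functional of $\mu$ adds $\int uv\,d\mu$ to the form and restricts the domain to $\FF\cap L^2(\mu)$, by the Feynman-Kac formula \cite[Remark 4.5]{LY}. This preserves Hypothesis \ref{CMP} with the same $\Lambda$. Thus one exponent serves for all these subprocesses.

(3) Brownian motions with different variances satisfy Hypothesis \ref{CMP} and have mutually singular laws. So the theorem is not a consequence of a change of measure on path space, and \eqref{SETS} cannot be extended to arbitrary events.

(4) The proof gives $p\le\exp(C\Lambda^5)$ with an absolute constant $C$. We have not tried to find the best exponent.
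\end{remark}

For $V\in b\BB$ let $T^V$ be the semigroup generated by $L-V$. For a process,
\[
 T^V_tf(x)=E^x\Big[e^{-\int_0^tV(X_s)ds}f(X_t)\Big].
\]
Put $\lambda(V)=-\lim_{t\to\infty}t^{-1}\log\|T^V_t\|$. The second part of the next corollary is a Rayleigh-Ritz formula, up to a constant, for non-symmetric diffusions.

\begin{corollary}
Under Hypothesis \ref{CMP}, for $V\in b\BB$ and unit vectors $\phi,\chi\ge0$,
\[
 (\phi,T^V_t\chi)^p\le(\phi,(T')^{pV}_t\chi).
\]
If $\EE$ is local and satisfies Hypothesis \ref{SC}, there is $p=p(K)$ such that for all $V\in b\BB$,
\[
 \inf_{\|u\|=1}\big\{\EE[u]+(Vu,u)\big\}\le\lambda(V)\le\inf_{\|u\|=1}\big\{p\,\EE[u]+(Vu,u)\big\}.
\]
\end{corollary}
\begin{proof}
The first inequality follows from \eqref{HD} and Trotter's product formula. The lower bound for $\lambda(V)$ is the usual energy estimate. For the upper bound let $\tilde T$ be the semigroup of the symmetric part of $\EE$, which is also local. Theorem \ref{MAIN} gives $\tilde T\preceq_pT$, so $\|\tilde T^{V/p}_t\|^p\le\|T^V_t\|$. The left side is computed by the spectral theorem.
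\end{proof}

The pair $\EE$, $\lambda\EE$ always satisfies Hypothesis \ref{CMP}. We therefore obtain a Harnack inequality in time for every sectorial semigroup.

\begin{corollary}\label{TIME}
Let $T$ satisfy Hypothesis \ref{SC} and let $\Lambda\ge1$. There is $p=p(K,\Lambda)$ such that
\[
 (\phi,T_s\chi)^p\le(\phi,T_t\chi)
\]
for all unit vectors $\phi,\chi\ge0$ and all $s,t>0$ with $\Lambda^{-1}\le s/t\le\Lambda$.
\end{corollary}

\section{Sector condition and time reversal}\label{STR}

In this section we reverse the direction of Theorem \ref{MAIN}. The argument takes place at a fixed time, so no information on domains is needed.

\begin{lemma}\label{CONV}
Let $P,S$ be positivity preserving contractions with $P\preceq_pS$, and let $\EE,\QQ$ be the forms of $I-P$, $I-S$. Then $\QQ[u]\le2p\,\EE[u]$ for all $u\in L^2$. If $S$ is symmetric, $\EE$ satisfies the sector condition with a constant depending only on $p$.
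\end{lemma}
\begin{proof}
By Lemma \ref{NEC}, \eqref{HAM} holds with $\EE'=\QQ$. The choice $\theta=0$ gives $\QQ[\psi]\le p\EE[\psi]$ for $\psi\ge0$. Since $P$ preserves positivity,
\begin{equation}\label{PM}
 \EE[u^+]+\EE[u^-]\le\EE[u].
\end{equation}
Hence $\QQ[u]\le2\QQ[u^+]+2\QQ[u^-]\le2p\EE[u]$.

Now let $S$ be symmetric and $u,v\ge0$. Write $u+iv=\psi e^{i\theta}$ with $0\le\theta\le\pi/2$. Let $(\kappa,\Pi)$ and $(\kappa_\QQ,\Pi_\QQ)$ be the data in \eqref{LEV} for $\psi$ and $\xi=\theta$. Both measures are carried by $[-\pi/2,\pi/2]$, and $\Pi_\QQ$ is even. By \eqref{RI},
\[
 R:=\EE[u]+\EE[v]=\kappa+\int(1-\cos s)\,d\Pi,\qquad \int(1-\cos s)\,d\Pi_\QQ\le pR .
\]
On this interval $\cosh ps-1\le C_p(1-\cos s)$ for a constant $C_p$. So \eqref{HAM} for $\pm\theta$ gives
\[
 \int(e^{\pm s}-1)\,d\Pi\le\kappa+\frac1p\int(\cosh ps-1)\,d\Pi_\QQ\le\kappa+C_pR .
\]
On the same interval $e^s-1\ge s\ge\sin s-(1-\cos s)$. Therefore $|\int\sin s\,d\Pi|\le(1+C_p)R$, that is,
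\[
 |\EE(u,v)-\EE(v,u)|\le(1+C_p)(\EE[u]+\EE[v]).
\]
By \eqref{PM} this holds for all $u,v\in L^2$ with twice the constant. Replace $u,v$ by $\varepsilon u,v/\varepsilon$, optimize in $\varepsilon$, and apply the Cauchy-Schwarz inequality to the symmetric part. This gives the sector condition with constant $3+2C_p$.
\end{proof}

\begin{theorem}\label{CHAR}
For any semigroup $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ satisfies the sector condition.
\item[(b)] $T\preceq_pS$ for some $p$ and some symmetric semigroup $S$.
\item[(c)] $T\preceq_pT'$ for some $p$ and some $T'$ satisfying the sector condition.
\end{enumerate}
In {\rm(b)} one may take for $S$ the semigroup of the symmetric part of $\EE$. These conditions are implied by
\begin{enumerate}
\item[(d)] $T\preceq_p\hat T$ for some $p$.
\end{enumerate}
Conversely {\rm(a)} implies {\rm(d)} if $\EE$ is local, or more generally if $\JJ(u)\le C\JJ(-u)$ for all $u\in\FF$.
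\end{theorem}
\begin{proof}
Assume (a). The symmetric part $\tilde\EE$ is closed and
\[
 -\tilde\EE(u^+,u^-)=\tfrac12\big(\JJ(u)+\JJ(-u)\big).
\]
So its semigroup preserves positivity, and $\EE,\tilde\EE$ satisfy Hypothesis \ref{CMP} with $\Lambda=\max(K,2)$. Theorem \ref{MAIN} gives (b). Clearly (b) implies (c). Applying what we have just proved to $T'$, we see that (c) implies (b) by transitivity.

Assume (b). By Lemma \ref{CONV}, the forms $t^{-1}(u,v-T_tv)$ satisfy the sector condition with a constant independent of $t$. Letting $t\downarrow0$ for $u,v\in D(L)$ gives (a).

Assume (d). H\"older's inequality for the kernel of $T_t$ shows that $T_t\preceq_pT_t$. Averaging the $p$-th powers of this inequality and of $T_t\preceq_p\hat T_t$, we get $T_t\preceq_p\frac12(T_t+\hat T_t)$. Then (a) follows from Lemma \ref{CONV} as before.

Finally, the quantity $\JJ$ for the dual form is $\JJ(-u)$. So the last assertion follows from Theorem \ref{MAIN}.
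\end{proof}

For a diffusion the sector condition thus says that the direction of time matters only up to a power. The choice $\phi=\chi=1$ and $F_i=1_{A_i}$ in (d) gives a concrete form of this statement.

\begin{corollary}
Let $m$ be an invariant probability for $X$, and let the form of $X$ be local and satisfy Hypothesis \ref{SC}. There is $p=p(K)$ such that for all $0=t_0<\dots<t_n=t$ and all $A_i\in\BB$,
\[
 P^m(X_{t_i}\in A_i,\ 0\le i\le n)^p\le P^m(X_{t-t_i}\in A_i,\ 0\le i\le n).
\]
\end{corollary}

For local forms Hypothesis \ref{CMP} is also necessary, in the following sense.

\begin{corollary}
Let $\EE,\EE'$ be local forms satisfying the sector condition. Their semigroups are H\"older dominated by each other if and only if the forms have the same domain and $\Lambda^{-1}\EE[u]\le\EE'[u]\le\Lambda\EE[u]$ for some $\Lambda$ and all $u$ in it.
\end{corollary}
\begin{proof}
The sufficiency is Theorem \ref{MAIN}. If $T\preceq_pT'$, Lemma \ref{CONV} gives $(u,u-T'_tu)\le2p(u,u-T_tu)$. Integrating against $\beta^2e^{-\beta t}dt$ we obtain $\EE'^\beta[u]\le2p\EE^\beta[u]$. Let $\beta\to\infty$ to get $\FF\subset\FF'$ and $\EE'[u]\le2p\EE[u]$, and then exchange the two forms.
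\end{proof}

\begin{example}
The stable subordinator of index $\gamma\in(0,1)$ on $\mathbf R$ has symbol $(-i\xi)^\gamma$, so it satisfies the sector condition. It moves only to the right and its dual only to the left, so (d) fails. Hence the assumption on jumps cannot be omitted from Theorem \ref{MAIN} or from the last assertion of Theorem \ref{CHAR}. Statement (b) holds, with $S$ the semigroup of a symmetric $\gamma$-stable process.
\end{example}

\begin{remark}
A subprocess is dominated by the original process with exponent $1$. So the implication from (c) to (a) shows, as a special case, that the extra inequality on the bivariate Revuz measure in \cite[Theorem 4.4]{LY} is not needed for the sector condition of the subprocess. It says nothing about the formula for the domain given there.
\end{remark}

\section{Heat kernels}\label{HK}

In this section $C$ and $c$ denote positive constants which may change from line to line.

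\subsection{Bi-Lipschitz changes}

A bi-Lipschitz change of a Riemannian metric alters the reference measure as well as the form. This is allowed in the two-point case of the comparison.

\begin{theorem}\label{QI}
Let $X$ and $X'$ be right processes with forms $\EE$ on $L^2(m)$ and $\EE'$ on $L^2(m')$. Assume that $\Lambda^{-1}m\le m'\le\Lambda m$ and that the forms satisfy Hypothesis \ref{CMP}. There are $p$ and $C$, depending only on $\Lambda$, such that for all $t>0$ and all unit vectors $\phi,\chi\ge0$ of $L^2(m)$,
\[
 (\phi,T_t\chi)_m^p\le C\,(\phi,T'_t\chi)_{m'} .
\]
\end{theorem}
\begin{proof}
Let $\sigma=dm/dm'$ and $A_u=\int_0^u\sigma(X'_r)dr$. The time change of $X'$ by $A$ has resolvent $f\mapsto(\alpha\sigma-L')^{-1}(\sigma f)$. So its semigroup $T''$ is that of $\EE'$ on $L^2(m)$. Since $u/\Lambda\le A_u\le\Lambda u$ before the life time,
\[
 \int_t^{2t}T''_s\chi\,ds=E'^{\,\cdot}\int_0^\infty1_{[t,2t]}(A_u)\,(\chi\sigma)(X'_u)\,du\le\Lambda\int_{t/\Lambda}^{2\Lambda t}T'_u\chi\,du .
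\]
For $s\in[t,2t]$, Theorem \ref{MAIN} applied to $\EE$ and $(s/t)\EE'$ gives $(\phi,T_t\chi)_m^{p_1}\le(\phi,T''_s\chi)_m$. For $u\in[t/\Lambda,2\Lambda t]$, Corollary \ref{TIME} in $L^2(m')$ gives $(\phi,T'_u\chi)_{m'}\le C(\phi,T'_t\chi)_{m'}^{1/p_2}$. The exponents depend only on $\Lambda$. Integrate the display against $\phi\,dm$ and take $p=p_1p_2$.
\end{proof}

\begin{example}
Let $X$ and $X'$ be the constant speed random walks on an arbitrary graph, for two families of conductances whose ratios lie in $[\Lambda^{-1},\Lambda]$. Put
\[
 r_t(x,y)=\big(P^x(X_t=y)\,P^y(X_t=x)\big)^{1/2}
\]
and define $r'_t$ likewise. Taking normalized indicators of points in Theorem \ref{QI}, we get
\[
 c\,\big(1-\log r_t(x,y)\big)\le1-\log r'_t(x,y)\le C\big(1-\log r_t(x,y)\big)
\]
for all $x,y,t$, with constants depending only on $\Lambda$. In the same way the theorem applies to the minimal heat semigroups of two bi-Lipschitz equivalent metrics on any manifold. No condition on volume growth, curvature or completeness is involved.
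\end{example}

\subsection{Two-sided estimates}

Let $d$ be a separable metric on $E$ and $V(x,r)=m(B(x,r))\in(0,\infty)$. Assume the doubling property in the form
\[
 \frac{V(x,R)}{V(y,r)}\le C\Big(\frac{R+d(x,y)}r\Big)^\alpha,\qquad 0<r\le R .
\]
Fix $w>1$ and put $\Phi_t(x,y)=(d(x,y)^w/t)^{1/(w-1)}$. We consider the following bounds for the kernel $k_t$ of a semigroup, for all $t>0$ and a.e.\ $(x,y)$:
\begin{equation}\tag{UE}
 k_t(x,y)\le C\,V(x,t^{1/w})^{-1}e^{-c\Phi_t(x,y)},
\end{equation}
\begin{equation}\tag{LE}
 k_t(x,y)\ge c\,V(x,t^{1/w})^{-1}e^{-C\Phi_t(x,y)}.
\end{equation}
They are Gaussian for $w=2$, and hold with $w>2$ for Brownian motion on the Sierpi\'nski gasket and carpet.

\begin{theorem}\label{HKE}
Let $\EE,\EE'$ be local forms satisfying Hypothesis \ref{CMP}, and let $T$ and $\hat T$ be sub-Markovian.
\begin{enumerate}
\item[(1)] If $T'$ has a kernel satisfying {\rm(UE)}, then so does $T$.
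\item[(2)] If in addition $T'$ satisfies {\rm(LE)} and $T_t1=\hat T_t1=1$, then $T$ satisfies {\rm(LE)}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{MAIN} there is $p>1$ with $T\preceq_pT'\preceq_pT$. By monotone convergence \eqref{HD} holds also for unbounded $F_i$. Put $q=p/(p-1)$, fix $t>0$ and let $r=t^{1/w}$.

(1) Define $v$ by $\log v(x)=\inf_y\{\log V(y,r)+\alpha d(x,y)/r\}$. Then $\log v$ is $\alpha/r$-Lipschitz, and $cV(x,r)\le v(x)\le V(x,r)$ by doubling. Let $\xi$ be $\lambda$-Lipschitz and $0<s\le t$. By Young's inequality, $\lambda d\le\varepsilon\Phi_s+C_\varepsilon\lambda^ws$. So (UE) for $T'$ and doubling give
\[
 v(x)\int k'_s(x,y)^2e^{2p(\xi(y)-\xi(x))}m(dy)\le M(s,\lambda):=C(t/s)^{\alpha/w}e^{C\lambda^ws}.
\]
Apply \eqref{HD} with $n=1$, $F_0=a\,v^{1/2p}e^{-\xi}$ and $F_1=e^\xi$, where $a\ge0$ and $\|a\|_{2p}\le1$. For $\phi,\chi\ge0$ of norm at most one, $\|a^p\phi\|_1\le1$, and therefore
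\[
 \big(a\phi,v^{1/2p}e^{-\xi}T_s(e^\xi\chi)\big)^p\le\big(a^p\phi,v^{1/2}e^{-p\xi}T'_s(e^{p\xi}\chi)\big)\le M(s,\lambda)^{1/2}.
\]
The products $a\phi$ fill the positive part of the unit ball of the dual of $L^{2q}$. Hence
\[
 \|v^{1/2p}e^{-\xi}T_su\|_{2q}\le M(s,\lambda)^{1/2p}\|e^{-\xi}u\|_2,\qquad u\ge0 .
\]
For $n\ge1$ we have $(T_su)^n\le T_s(u^n)$. Replacing $u,\xi$ by $u^n,n\xi$ we obtain
\begin{equation}\label{MOS}
 \|v^{1/(2pn)}e^{-\xi}T_su\|_{2qn}\le M(s,n\lambda)^{1/(2pn)}\|e^{-\xi}u\|_{2n}.
\end{equation}

We iterate this as in Moser's method. For $j\ge0$ let
\[
 n_j=q^j,\qquad s_j=(1-q^{-w})\,t\,q^{-jw},\qquad \sigma_j=\sum_{i<j}\frac1{2pn_i}.
\]
Then $\sum s_j=t$ and $\sigma_j\uparrow1/2$. At step $j$ use \eqref{MOS} with $n_j$, $s_j$ and the function $\xi-\sigma_j\log v$, which is $(\lambda+\alpha/r)$-Lipschitz. Since
\[
 M\big(s_j,n_j(\lambda+\alpha/r)\big)\le Cq^{j\alpha}e^{C\lambda^wt},
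\]
the product of all the constants is at most $Ce^{C\lambda^wt}$. Thus, for $u\in L^2_+$,
\[
 \|v^{\sigma_j}e^{-\xi}T_{s_0+\dots+s_{j-1}}u\|_{2n_j}\le Ce^{C\lambda^wt}\|e^{-\xi}u\|_2 .
\]
Letting $j\to\infty$ along a subsequence on which $T_{s_0+\dots+s_{j-1}}u\to T_tu$ a.e., we get
\[
 \|v^{1/2}e^{-\xi}T_tu\|_\infty\le Ce^{C\lambda^wt}\|e^{-\xi}u\|_2 .
\]
In particular $T_t$ has a kernel. The same bound holds for $\hat T$ and $-\xi$, because $\hat T\preceq_p\hat T'$. By the Cauchy-Schwarz inequality,
\[
 k_{2t}(x,y)\le C\,(v(x)v(y))^{-1/2}\exp\big(C\lambda^wt+\xi(x)-\xi(y)\big)\quad\text{a.e.}
\]
Take $\xi=\lambda d(x_0,\cdot)$ with $\lambda$ rational and $x_0$ in a countable dense set. Letting $x_0\to x$, optimizing in $\lambda$ and using doubling, we obtain (UE).

(2) For a.e.\ $(x,y)$ we have $k_{3t}(x,y)=(f,T_tg)$, where $f=k_t(x,\cdot)$ and $g=k_t(\cdot,y)$ have integral one. By (1) and doubling,
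\[
 \|f\|\,\|g\|\le C\,(1+d(x,y)/r)^{\alpha/2}\,V(x,r)^{-1},
\]
and there is a constant $A$ such that $f$ has mass at least $1/2$ in $B(x,Ar)$ and $g$ has mass at least $1/2$ in $B(y,Ar)$. So (LE) for $T'$ gives
\[
 (f,T'_tg)\ge c\,V(x,r)^{-1}e^{-C\Phi_t(x,y)}.
\]
Since $T'\preceq_pT$,
\[
 k_{3t}(x,y)\ge(f,T'_tg)^p(\|f\|\,\|g\|)^{1-p}\ge c\,V(x,r)^{-1}e^{-C\Phi_t(x,y)}.\qedhere
\]
\end{proof}

\begin{remark}
For symmetric forms Theorem \ref{HKE} is known, see \cite{BBK}. The proof above uses neither a Poincar\'e inequality nor a cutoff Sobolev inequality. For non-symmetric forms it uses none of the additional inequalities for the antisymmetric part assumed in \cite{LS,Li}. On $\mathbf R^d$ one may take for $T'$ the Gaussian semigroup, and for $\EE$ the form $\int\nabla u\cdot(a+H)\nabla v\,dx$ with $a$ symmetric, bounded and uniformly elliptic and $H$ antisymmetric with entries in BMO. This is the setting of \cite{QX} with time-independent coefficients.
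\end{remark}

\appendix

\section{Approximating forms}

We use three standard facts. A semigroup satisfying Hypothesis \ref{SC} is associated with a coercive closed form $(\EE,\FF)$ extending $(u,-Lv)$, with the same constant $K$. If $(G_\beta)$ is its resolvent and
\begin{equation}\label{YOS}
 \EE^\beta(u,v):=\beta(u,v-\beta G_\beta v),\qquad u,v\in L^2,
\end{equation}
then $u\in\FF$ if and only if $\sup_\beta\EE^\beta[u]<\infty$, and in this case $\EE^\beta[u]\to\EE[u]$ as $\beta\to\infty$. For these two facts see \cite[\S I.2]{MR}. Thirdly, the operators associated with a coercive closed form preserve positivity if and only if $u^+\in\FF$ and $\EE(u^+,u^-)\le0$ for all $u\in\FF$; see \cite[Theorem 2.6]{Ou}.

\begin{lemma}\label{APP}
Let $\EE,\DD$ be the forms of two semigroups, with the same domain $\FF$ and sector constant $K_0$. Suppose that $c\EE[u]\le\DD[u]\le\Lambda\EE[u]$ on $\FF$, where $c>0$ and $\Lambda\ge1$.
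\begin{enumerate}
\item[(1)] The forms $\EE^\beta$ and $\DD^\beta$ are elementary, have sector constant $K_0$, and satisfy $\DD^\beta[u]\le K_0^2\Lambda\,\EE^\beta[u]$.
\item[(2)] As $\beta\to\infty$, the semigroups of $\EE^\beta$ and $c\EE^\beta+\DD^\beta$ converge strongly to those of $\EE$ and $c\EE+\DD$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $v_\beta=\beta G_\beta v$. For $u,v\in L^2$ and $y\in\FF$,
\begin{equation}\label{ID}
 \EE^\beta(u,v)=\EE(y,v_\beta)+\beta(u-y,v-v_\beta).
\end{equation}
In particular $\EE^\beta[v]=\EE[v_\beta]+\beta\|v-v_\beta\|^2$, so $\EE^\beta$ is elementary, and
\[
 |\EE^\beta(u,v)|\le K_0\big(\EE[y]+\beta\|u-y\|^2\big)^{1/2}\EE^\beta[v]^{1/2}.
\]
The choice $y=u_\beta$ gives the sector condition. The same holds for $\DD$. In the last inequality for $\DD$ take $v=u$ and $y=\beta G_\beta u$, where $G_\beta$ is the resolvent of $\EE$. This gives
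\[
 \DD^\beta[u]\le K_0^2\big(\DD[y]+\beta\|u-y\|^2\big)\le K_0^2\Lambda\,\EE^\beta[u].
\]

(2) The first convergence is the Yosida approximation. For the second, by the Trotter-Kato theorem it suffices to prove strong convergence of the $1$-resolvents. Let $f\in L^2$, and let $z^\beta$ solve
\[
 (u,z^\beta)+c\EE^\beta(u,z^\beta)+\DD^\beta(u,z^\beta)=(u,f),\qquad u\in L^2 .
\]
Let $x^\beta$ and $y^\beta$ be the images of $z^\beta$ under $\beta$ times the $\beta$-resolvents of $\EE$ and $\DD$. Taking $u=z^\beta$ we find
\begin{equation}\label{EN}
 \|z^\beta\|^2+c\EE[x^\beta]+\DD[y^\beta]+c\beta\|z^\beta-x^\beta\|^2+\beta\|z^\beta-y^\beta\|^2=(f,z^\beta).
\end{equation}
So $x^\beta$ and $y^\beta$ are bounded in $\FF$, and $z^\beta-x^\beta$ and $z^\beta-y^\beta$ tend to zero in $L^2$. Along a subsequence of any sequence $\beta\to\infty$, $x^\beta$ and $y^\beta$ converge weakly in $\FF$ to a common limit $z$. By \eqref{ID} with $y=u$,
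\[
 (u,z)+c\EE(u,z)+\DD(u,z)=(u,f),\qquad u\in\FF .
\]
Thus $z$ is the $1$-resolvent of $c\EE+\DD$ applied to $f$, and $z^\beta\to z$ weakly in $L^2$. By \eqref{EN} and weak lower semicontinuity,
\[
 \limsup\|z^\beta\|^2\le(f,z)-c\EE[z]-\DD[z]=\|z\|^2 ,
\]
so the convergence is strong.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK} M.~T. Barlow, R.~F. Bass and T.~Kumagai, Stability of parabolic Harnack inequalities on metric measure spaces, J. Math. Soc. Japan 58 (2006).

\bibitem{CGP} Y.~Chen, T.~T. Georgiou and M.~Pavon, On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint, J. Optim. Theory Appl. 169 (2016).

\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, Amer. J. Math. 109 (1987).

\bibitem{DP} J.~Ding and Y.~Peres, Sensitivity of mixing times, Electron. Commun. Probab. 18 (2013).

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, Proc. Nat. Acad. Sci. USA 72 (1975).

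\bibitem{Fi} P.~J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms, Potential Anal. 15 (2001).

\bibitem{GL} A.~Gaudilli\`ere and C.~Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, Probab. Theory Related Fields 158 (2014).

\bibitem{HR} M.~Hino and J.~A. Ram\'irez, Small-time Gaussian behavior of symmetric diffusion semigroups, Ann. Probab. 31 (2003).

\bibitem{LY} L.~Li and J.~Ying, Bivariate Revuz measures and the Feynman-Kac formula on semi-Dirichlet forms, arXiv:1504.04992.

\bibitem{LY2} L.~Li and J.~Ying, On domination for (non-symmetric) Dirichlet forms, arXiv:2412.08886.

\bibitem{Li} J.~Lierl, Parabolic Harnack inequality on fractal-type metric measure Dirichlet spaces, Rev. Mat. Iberoam. 34 (2018).

\bibitem{LS} J.~Lierl and L.~Saloff-Coste, Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms, J. Math. Pures Appl. 140 (2020).

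\bibitem{Ly} T.~Lyons, Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains, J. Differential Geom. 26 (1987).

\bibitem{MR} Z.-M. Ma and M.~R\"ockner, Introduction to the Theory of (Non-Symmetric) Dirichlet Forms, Springer, 1992.

\bibitem{Os} Y.~Oshima, Semi-Dirichlet Forms and Markov Processes, De Gruyter, 2013.

\bibitem{Ou} E.~M. Ouhabaz, Analysis of Heat Equations on Domains, Princeton University Press, 2005.

\bibitem{PS} C.~Pittet and L.~Saloff-Coste, On the stability of the behavior of random walks on groups, J. Geom. Anal. 10 (2000).

\bibitem{QX} Z.~Qian and G.~Xi, Parabolic equations with singular divergence-free drift vector fields, J. Lond. Math. Soc. 100 (2019).

\bibitem{Sc} B.~Schmuland, On the local property for positivity preserving coercive forms, in: Dirichlet Forms and Stochastic Processes (Beijing, 1993), De Gruyter, 1995.

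\bibitem{Si} M.~L. Silverstein, The sector condition implies that semipolar sets are quasi-polar, Z. Wahrsch. Verw. Gebiete 41 (1977).

\bibitem{Wa} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, Probab. Theory Related Fields 109 (1997).

\bibitem{Yi} J.~Ying, Killing and subordination, Proc. Amer. Math. Soc. 124 (1996).

\end{thebibliography}

\end{document}
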